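# Degree thresholds and tangent edges for bivariate semialgebraic splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** DiPasquale and Sottile computed the dimension of the space of $C^r$ splines of degree $d$ on a sufficiently generic curved mesh. If faces have at most $F$ edges and edges have degree at most $n$, their theorem covers $d\ge(2F-1)n(r+1)-2$. We show that for general meshes the optimal bound is $(\sqrt{2F}+O(1))\,n(r+1)$. We also lower their bound without assuming transversality or acyclicity, and extend their formula to edges with arbitrary tangencies. Finally, we show that under their original hypotheses the leading term $2F(r+1)$ cannot be improved for straight edges.

## 1. Introduction

### Setting

A *mesh* $\Delta$ is as in [DS]. It is a pure, hereditary, finite cell complex in $\mathbb R^2$ with contractible support. Its edges are arcs of irreducible algebraic curves, and each component of the intersection of two cells is a cell. Faces are closed discs and edges have two distinct endpoints.

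An edge $\tau$ lies on a curve $X_\tau\subset\mathbb P^2=\mathbb P^2(\mathbb C)$, defined by a form $g_\tau$ of degree $n_\tau$. Put
$$m=r+1,\qquad f_\tau=g_\tau^m,\qquad n=\max n_\tau,$$
and let $F$ be the largest number of edges of a face. The spline space $C^r_d(\Delta)$ consists of the tuples $(u_\sigma)$ of real forms of degree $d$, indexed by faces, such that $f_\tau\mid u_\sigma-u_{\sigma'}$ whenever $\tau$ separates $\sigma$ from $\sigma'$.

For large $d$, its dimension is a polynomial $HP(d)$. If there are $\phi_2$ faces and $\phi_1$ interior edges, define the polynomial
$$\Phi(d)=(\phi_2-\phi_1)\binom{d+2}{2}+\sum_{\tau\text{ interior}}\binom{d-mn_\tau+2}{2}.$$

The dual graph $G$ has a node for each face and an edge for each interior edge. For $p\in\mathbb P^2$, let $G_p$ be the subgraph formed by the edges $\tau$ with $p\in X_\tau$. If $\tau$ separates $\sigma$ from $\sigma'$, let $D_\tau$ be the sum of $\deg f_{\tau'}$ over the interior edges $\tau'$ of $\Delta$ lying in $\sigma\cup\sigma'$.

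### Known results

The genericity conditions of [DS] amount to the following.

* **(T)** The curves of the edges at a vertex are smooth there, and any two are equal or transversal.
* **(A)** Every cycle in a graph $G_p$ is the cycle around an interior vertex $v$, with $p=v$.
* **(D)** The edges of any one face lie on distinct curves.

Under these conditions, DiPasquale and Sottile [DS, §§4–5] proved
$$\dim C^r_d(\Delta)=\Phi(d)+\sum_{v\text{ interior}}\mu_{t_v},\qquad \mu_t=\sum_{e\ge0}\bigl(e+1-t(e-r)_+\bigr)_+ \tag{1}$$
for $d\ge\max_\tau D_\tau-2$. Here $t_v$ is the number of distinct curves at $v$. In terms of $F$ and $n$, the bound is $(2F-1)nm-2$. Tangencies are covered when the forms lie in a pencil [DSS] or a base point free net [DS]. General tangencies and additional cycles are left open in [DS, §6].

For meshes of convex polygons, McDonald and Schenck [MS] computed $HP$, and DiPasquale [D2] proved that it gives the dimension for $d\ge(2F-1)m-2$. His conjecture [D1, Conj. 5.6] would give $d\ge(F-1)m-1$; it is known to fail for triangulations [YS, SSY]. For triangulations, the formula holds for $d\ge3r+2$ by Hong [Ho], and for $d\ge 3r+1$ by Wu and Deng [WD].

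### New results

Call a mesh *proper* if every face has at least three edges and any two faces that meet do so in a single vertex or a single edge. Two faces are *neighbors* if they share an edge. Let $\kappa$ be the largest number of common neighbors of two faces.

Fix $r$, the combinatorial type of the mesh, and the degrees $n_\tau$. Consider all choices of distinct vertices in $\mathbb P^2$ and of nonzero forms $g_\tau$ vanishing at the endpoints of $\tau$. These form a smooth irreducible variety $\mathcal P$. A statement holds for a *general* mesh if it holds on a nonempty Zariski-open subset of $\mathcal P$, and hence for almost every real choice.

**Theorem 1.** *Let $\Delta$ be a general proper mesh. Put $w=n(r+1)$ and $K=\min\{F,9\kappa\}$.*

*(a) Formula (1) holds for all $d\ge\max\{44,\ \sqrt{2K}+31\}\,w-2$.*

*(b) If all interior edges have degree $n$ and $\kappa\ge27$, then (1) fails for $d=\lfloor\sqrt{2\kappa-4}\,w\rfloor-2$.*

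There are proper meshes with $\kappa=F-1$. Take the two convex $F$-gons with vertices $(i,\pm(1+i^2))$, $1\le i\le F$, and the $F-1$ quadrilaterals between them, and bend the edges slightly into curves of degree $n$. So the optimal bound for general proper meshes is
$$(\sqrt{2F}+O(1))\,n(r+1),$$
with an absolute constant in the $O(1)$. If $\kappa$ is bounded, the bound does not grow with $F$ at all.

The constants in (a) are not optimized; the bound is below $(2F-1)w-2$ once $F\ge23$. The next two theorems apply for every $F$. Together they contain the theorem of [DS], with weaker hypotheses and a lower degree bound.

Let $\tau$ separate $\sigma$ from $\sigma'$. At each endpoint of $\tau$, each of these faces has one other edge. Let $\epsilon_\tau\in\{0,1,2\}$ count the endpoints at which both other edges are interior. Every interior endpoint counts. Put
$$\gamma_\tau=\begin{cases}\lceil \epsilon_\tau m/n_\tau\rceil&\text{if }\epsilon_\tau\le n_\tau,\\ m+1&\text{if }n_\tau=1,\ \epsilon_\tau=2.\end{cases}$$

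**Theorem 2.** *Assume only (D). Then $\dim C^r_d(\Delta)=HP(d)$ for $d\ge\max_\tau(D_\tau-\gamma_\tau)-2$. If (T) also holds, the value $m+1$ may be replaced by $2m-1$. In particular, for meshes of convex polygons, equality holds for*
$$d\ge(2F-3)(r+1)-1 .$$

For $F=3$ this is Hong's bound, one more than that of [WD].

To a finite nonempty set $T$ of smooth curve germs at a point we attach a set $E(T)\subset\mathbb N^2$, recursively. If $|T|=1$, let $E(T)=\{(i,j):j\ge m\}$. Otherwise, let $a$ be the least intersection multiplicity of two members of $T$. Let $T_1,\dots,T_t$ be the classes of the equivalence relation "equal, or meeting with multiplicity $>a$". From each set $L_e=\{(i,j)\in\mathbb N^2:i+aj=e\}$, put into $E(T)$ the
$$\min\Bigl\{|L_e|,\ \sum_s|E(T_s)\cap L_e|\Bigr\}$$
points with the largest $j$. Set $\mu(T)=|\mathbb N^2\smallsetminus E(T)|$.

**Theorem 3.** *Assume (D). Suppose that for each $p$, no edge of $G_p$ lies on two cycles, and the curves of the edges on cycles are smooth at $p$. Then*
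$$HP(d)=\Phi(d)+\sum_{p\in\mathbb P^2}\ \sum_{\text{cycles }\Gamma\subset G_p}\mu(T_{\Gamma,p}),$$
*where $T_{\Gamma,p}$ is the set of distinct germs at $p$ of the curves $X_\tau$, $\tau\in\Gamma$.*

The hypothesis follows from (T) and (A). It also holds whenever the curves are smooth and no three curves bounding one face have a common point, which includes all meshes of convex polygons. Tangencies are arbitrary, and only the orders of contact matter.

For example, $t$ curves with all pairwise intersection multiplicities equal to $a$ give $\mu=a\mu_t$. Two simply tangent curves and one transversal curve give $\mu=4,8,14$ for $r=1,2,3$, whereas $\mu_3=3,7,12$.

The last theorem shows that "general" in Theorem 1 cannot be weakened to the conditions of [DS]. It also shows that the coefficient $2F$ in Theorem 2 is optimal, so the conjecture of [D1] is off by an asymptotic factor of two.

**Theorem 4.** *For each $F\ge7$ there is a mesh of convex polygons with at most $F$ sides, satisfying (T), (A) and (D), such that for every $r\ge 0$,*
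$$\dim C^r_d(\Delta)>HP(d)\quad\text{for}\quad d=(2F-6)(r+1)-2 .$$

## 2. The spline sheaf

We assume (D) throughout and work over $\mathbb C$, which does not change dimensions. The curves $X_\tau$ are irreducible over $\mathbb C$ because they contain real arcs. With $\mathcal O=\mathcal O_{\mathbb P^2}$, define $\mathcal C$ and $\mathcal N$ by the exact sequence
$$0\to\mathcal C\to\bigoplus_\sigma\mathcal O\to\bigoplus_{\tau\text{ interior}}\mathcal O/(f_\tau)\to\mathcal N\to0,$$
where the middle map takes differences across edges. Then $H^0(\mathcal C(d))=C^r_d(\Delta)\otimes\mathbb C$ and $HP(d)=\chi(\mathcal C(d))$. Hence
$$\dim C^r_d(\Delta)-HP(d)=h^1(\mathcal C(d))-h^2(\mathcal C(d)). \tag{2}$$

The stalks at $p$ involve only the edges of $G_p$, and $\mathcal N_p=0$ if $G_p$ is a forest. By (D), this is so for all but finitely many $p$. Therefore
$$HP(d)=\Phi(d)+\sum_p\operatorname{length}\mathcal N_p. \tag{3}$$

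We use three standard facts.

* **(F1)** $H^1(\mathcal O(d))=0$ for all $d$. For $Z$ finite or empty, $H^2(\mathcal I_Z(d))=0$ when $d\ge-2$. For a form $f$, $H^1((\mathcal O/(f))(d))=0$ when $d\ge\deg f-2$.
* **(F2)** Sheaves supported in dimension $\le1$ have $H^2=0$. So a map of such sheaves whose cokernel has finite support is onto on $H^1$.
* **(F3)** Any subscheme of a complete intersection of type $(a,b)$ imposes independent conditions on forms of degree $\ge a+b-2$.

## 3. Proof of Theorem 1

### General position

A general mesh satisfies:

* **(G1)** The curves $X_\tau$ are smooth, distinct and pairwise transversal.
* **(G2)** No $X_\tau$ contains a vertex other than the endpoints of $\tau$, and only vertices lie on three of the curves.

To see this, choose vertices with no three collinear and with no three lines through disjoint pairs concurrent. This settles the straight edges. Now add the curved edges one at a time. The curves of a given degree $\ge2$ through two points have exactly those reduced points as base scheme. By Bertini's theorem, a general one is smooth, is transversal to the earlier curves, and avoids any prescribed finite set of other points. So (G1) and (G2) hold on a dense constructible subset of $\mathcal P$.

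These conditions imply (T), (A) and (D). Thus $HP$ is the right side of (1).

### Filtering by faces

We use a sheaf version of the flow-up filtration of generalized splines (compare [GPT]). Order the faces. Let $\mathcal I_\sigma\subset\mathcal O$ be the ideal sheaf of the values $u_\sigma$ of local sections $u$ of $\mathcal C$ that vanish on all faces earlier than $\sigma$. Then $\mathcal C$ has a filtration with quotients $\mathcal I_\sigma$.

Let $\Lambda^-_\sigma$ be the product of the $f_\tau$ over the edges that $\sigma$ shares with earlier faces. Clearly $\mathcal I_\sigma\subset(\Lambda_\sigma^-)$.

**Lemma 5.** *Suppose $p$ is not a vertex. If the edges of $G_p$ form a path $\sigma\overset{\tau}{-}\rho\overset{\tau'}{-}\sigma'$ with $\sigma'<\sigma<\rho$, then $\mathcal I_{\sigma,p}=(f_\tau,f_{\tau'})$. Otherwise $\mathcal I_{\sigma,p}=(\Lambda^-_\sigma)$.*

*If $p$ is a vertex that does not lie on both $\sigma$ and an earlier face, then $\mathcal I_{\sigma,p}=\mathcal O_p$.*

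*Proof.* If $p$ is not a vertex, $G_p$ has at most two edges. In the path case the conditions on $u$ are $u_\rho\in(f_{\tau'})$ and $u_\sigma-u_\rho\in(f_\tau)$, which gives the first claim.

In the remaining cases, delete the earlier faces from $G_p$ and let $U$ be the component of $\sigma$. Every edge of $G_p$ from $U$ to an earlier face is an edge of $\sigma$. So the tuple equal to $\Lambda_\sigma^-$ on $U$ and to $0$ elsewhere lies in $\mathcal C_p$. In the vertex case, $\Lambda_\sigma^-$ is a unit at $p$. ∎

In particular, $\mathcal I_\sigma=\Lambda^-_\sigma\,\mathcal I_{Z_\sigma}$ for a finite scheme $Z_\sigma$.

### Choosing the order

Let $\tau$ be an interior edge of $\sigma$, and let $\rho$ be the face across it. Call $\tau$ *heavy* for $\sigma$ if it meets a face earlier than $\sigma$, or if $\rho$ has at least two neighbors earlier than $\sigma$. Call it *light* if it is not heavy and $\rho$ has exactly one neighbor earlier than $\sigma$.

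**Lemma 6.** *The faces of a proper mesh can be ordered so that each has at most $14$ earlier neighbors, at most $29$ heavy edges, and at most $K$ light edges.*

*Proof.* We build the order from the end. Let $A$ be the set of faces not yet placed; we must choose its last element.

Call the mesh vertices and the faces outside $A$ *connectors*. Join each $\sigma\in A$ to its vertices and to its neighbors outside $A$. This gives a simple planar bipartite graph. Let $c(\sigma)$ be the number of connectors of degree $\ge3$ joined to $\sigma$. Call two faces of $A$ *partners* if some connector of degree $2$ is joined to both, and let $e(\sigma)$ be the number of partners of $\sigma$.

The partner graph is simple and planar, so $\sum e(\sigma)<6|A|$. Put $N=\sum c(\sigma)$. There are at most $N/3$ connectors of degree $\ge3$, so Euler's formula for bipartite graphs gives $N<2(|A|+N/3)$. Thus $N<6|A|$. Hence some $\sigma\in A$ has
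$$2c+3e\le29,\qquad\text{where } c=c(\sigma),\ e=e(\sigma).$$
Place this $\sigma$ last in $A$.

*Heavy edges.* A heavy edge either meets a partner, or has an endpoint that is a connector of degree $\ge3$, or has such a connector across it. By properness, at most three edges of $\sigma$ meet a given partner. Each connector accounts for at most two edges. So there are at most $3e+2c\le29$ heavy edges.

*Earlier neighbors.* An edge shared with an earlier face is either shared with a partner, or has two endpoints that are connectors of degree $\ge3$. There are at most $e$ edges of the first kind and at most $c$ of the second. Also $c+e\le14$.

*Light edges.* The face across a light edge is a connector of degree $2$, so it is a common neighbor of $\sigma$ and a partner. There are thus at most $e\kappa\le9\kappa$ light edges, and trivially at most $F$. ∎

Fix this order and a face $\sigma$. Let $\tau_1,\tau_2,\dots$ be its light edges, in cyclic order. Let $\tau_i'$ be the edge between the face $\rho_i$ across $\tau_i$ and the unique neighbor of $\rho_i$ earlier than $\sigma$.

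The edges $\tau_i'$ are distinct. They are disjoint from $\sigma$, since $\rho_i\cap\sigma=\tau_i$ and $\tau_i$ meets no earlier face. By (G2), the schemes
$$Y_i=V(f_{\tau_i},f_{\tau_i'})$$
contain no vertex and meet no third curve. Let $Y$ be their disjoint union. Put $s=\max\{15,\lceil\sqrt{2K}\rceil+1\}$, so that $\binom s2\ge K$.

**Lemma 7.** *For a general mesh, $H^1(\mathcal I_Y(d))=0$ for $d\ge sw-2$.*

*Proof.* It suffices to show that
$$H^0(\mathcal O(sw-2))\to\bigoplus_iH^0(\mathcal O_{Y_i}(sw-2)) \tag{4}$$
is onto. On the open part of $\mathcal P$ where each pair $g_{\tau_i},g_{\tau'_i}$ is coprime, the $Y_i$ form finite flat families, so surjectivity is an open condition. We need only one point of $\mathcal P$ where it holds. We find one by specializing onto curves, as in the Horace method [Hi].

Split the light edges into consecutive groups, numbered $j=1,\dots,s-1$, where group $j$ has at most $s-j$ members. If there are at least three light edges, use at least three nonempty groups. Then two groups share at most one vertex, and no vertex belongs to three groups.

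Take general linear forms $\ell_{j,1},\dots,\ell_{j,n}$ for each $j$, and put $A_j=\ell_{j,1}\cdots\ell_{j,n}$. Place the vertices of $\sigma$ at distinct points, with the endpoints of the edges of group $j$ on the line $\ell_{j,1}=0$. For $\tau$ in group $j$, set $g_\tau=\ell_{j,1}\cdots\ell_{j,n_\tau}$.

Choose the other vertices, and distinct irreducible curves for the edges $\tau_i'$. These data do not involve the vertices of $\sigma$, so we may move them by a general projective transformation. After this:

* no $X_{\tau_i'}$ is contained in a curve $V(A_j)$;
* no $X_{\tau_i'}$ passes through a point common to two of the $V(A_j)$;
* no two of the $X_{\tau'_i}$ meet on any $V(A_j)$.

Give the remaining edges arbitrary forms through their endpoints.

Let $W_j$ be the union of the $Y_i$ in group $j$. This union is disjoint, and it lies in the complete intersection $V(A_j^m,\prod f_{\tau'_i})$, with the product taken over group $j$. The two degrees are $w$ and at most $(s-j)w$. By (F3), forms of degree $(s-j+1)w-2$ restrict onto $W_j$.

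Multiply these forms by $(A_1\cdots A_{j-1})^m$. This factor has degree $(j-1)w$, vanishes on $W_1,\dots,W_{j-1}$, and is a unit on $W_j$. By triangularity, (4) is onto. ∎

### Proof of (a)

Let $d\ge(29+s)w-2$. This follows from the hypothesis on $d$. By (2) and the filtration, it suffices to show that $H^1(\mathcal I_\sigma(d))=H^2(\mathcal I_\sigma(d))=0$ for each $\sigma$.

Let $\Lambda$ be the product of the $f_\tau$ over the heavy edges of $\sigma$. Then $\Lambda_\sigma^-\mid\Lambda$ and $\deg\Lambda\le29w$.

Suppose $\tau$ is heavy and the face $\rho$ across it is later than $\sigma$. Let $B_\tau$ be the product of the $f_{\tau'}$ over the interior edges $\tau'\ne\tau$ of $\rho$ that either meet $\tau$ or are shared with a face earlier than $\sigma$. By Lemma 6 applied to $\rho$, there are at most $2+13$ factors. Put $h_\tau=B_\tau\Lambda/f_\tau$. Let $\mathcal J\subset(\Lambda^-_\sigma)$ be the ideal sheaf generated by $\Lambda$ and these $h_\tau$.

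We claim that $\mathcal J\cap\mathcal I_Y\subset\mathcal I_\sigma$. By Lemma 5, only two kinds of points $p$ need checking.

1. *$G_p$ is a path with edges $\tau,\tau'$ as in Lemma 5.* Then $\tau$ is light or heavy. If it is light, $\mathcal I_{Y,p}=(f_\tau,f_{\tau'})$. If it is heavy, $f_{\tau'}$ divides $h_\tau$, and $f_\tau$ divides the other generators of $\mathcal J$.

2. *$p$ is a vertex on $\sigma$ and on an earlier face.* The interior edges of $\sigma$ at $p$ are heavy. So the tuple equal to $\Lambda$ on $\sigma$ and to $0$ elsewhere lies in $\mathcal C_p$. If $p\notin\tau$, then $h_\tau\in\Lambda\mathcal O_p$. If $p\in\tau$, the tuple equal to $h_\tau$ on the two faces of $\tau$ and to $0$ elsewhere lies in $\mathcal C_p$.

This proves the claim. The inclusion is an equality at every point lying on at most one curve, since both sides equal $(\Lambda_\sigma^-)$ there.

The sheaf $\mathcal Q=\mathcal I_\sigma/\Lambda\mathcal I_Y$ is supported in dimension $\le1$. It contains, with finite colength, the sheaf
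$$(\mathcal J\cap\mathcal I_Y)/\Lambda\mathcal I_Y\cong\mathcal J/(\Lambda).$$
The isomorphism holds because $Y$ misses $V(\Lambda)$. Now $\mathcal J/(\Lambda)$ is a quotient of $\bigoplus_\tau(\mathcal O/(f_\tau))(-\deg h_\tau)$, and
$$\deg h_\tau+\deg f_\tau\le44w\le d+2.$$
So (F1) and (F2) give $H^1(\mathcal Q(d))=H^2(\mathcal Q(d))=0$.

Finally, $d-\deg\Lambda\ge sw-2$. By Lemma 7 and (F1), $H^1$ and $H^2$ of $(\Lambda\mathcal I_Y)(d)$ also vanish. Hence so do those of $\mathcal I_\sigma(d)$. ∎

### Proof of (b)

Let $\sigma_1,\sigma_2$ have $\kappa$ common neighbors, and put them first in the order. The dual graph is simple and planar, so the remaining faces can be ordered with at most five earlier neighbors among themselves. Then every face has at most seven earlier neighbors.

Since $\kappa\ge27$, we have $d\ge7w-2$. So $H^2(\mathcal I_\sigma(d))=0$ for all $\sigma$, by (F1). Thus $H^2$ vanishes for every term of the filtration of $\mathcal C(d)$. The subsheaf of splines vanishing on $\sigma_1$ is a direct summand of $\mathcal C$, complementary to the constant tuples. It follows that
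$$h^1(\mathcal C(d))\ge h^1(\mathcal I_{\sigma_2}(d))\ge\operatorname{length}Z_{\sigma_2}-\binom{d+2}2.$$

Each common neighbor gives an edge $\tau$ of $\sigma_2$ and an edge $\tau'$ of $\sigma_1$. By properness, $\tau$ meets $\sigma_1$ for at most two common neighbors. For the others, (G2) and Lemma 5 show that the $V(f_\tau,f_{\tau'})$ are disjoint subschemes of $Z_{\sigma_2}$, each of length $w^2$. Therefore
$$\operatorname{length}Z_{\sigma_2}\ge(\kappa-2)w^2\ge\frac{(d+2)^2}{2}>\binom{d+2}2 .$$
By (2), $\dim C^r_d(\Delta)>HP(d)$. ∎

## 4. Proof of Theorem 2

As in [D2, DS], we approximate $\mathcal C$ by splines supported on two adjacent faces. The gain comes from the endpoints of their common edge.

Let $\Lambda_\sigma$ be the product of the $f_\tau$ over all interior edges of $\sigma$, and let $\lambda_\sigma$ be its degree. Map $\mathcal C$ to $\bigoplus_\tau\mathcal O/(f_\tau)$ by sending $u$ to $(u_\sigma\bmod f_\tau)_\tau$, where $\sigma$ is either face of $\tau$. Call the image $\mathcal T$. By (D), there is an exact sequence
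$$0\to\bigoplus_\sigma\mathcal O(-\lambda_\sigma)\to\mathcal C\to\mathcal T\to0 .$$
Hence $H^1(\mathcal C(d))$ embeds in $H^1(\mathcal T(d))$, and
$$H^2(\mathcal C(d))=0\quad\text{for }d\ge\max_\sigma\lambda_\sigma-2. \tag{5}$$

Fix $\tau$, separating $\sigma$ from $\sigma'$. Write $g,\nu,X,\epsilon$ for $g_\tau,n_\tau,X_\tau,\epsilon_\tau$. At an endpoint $p$ counted by $\epsilon$, let $\tau_1\subset\sigma$ and $\tau_2\subset\sigma'$ be the other two edges. Since the components of $\sigma\cap\sigma'$ are cells, $\tau_1\not\subset\sigma'$ and $\tau_2\not\subset\sigma$.

**Vanishing of $H^2$.** The edges $\tau_2$ contribute at least $\epsilon m/\nu$ to $D_\tau-\lambda_\sigma$. This is clear unless the same $\tau_2$ occurs at both endpoints, and in that case Bézout's theorem gives $\nu n_{\tau_2}\ge2$. So $D_\tau-\lceil\epsilon m/\nu\rceil\ge\lambda_\sigma$, and (5) applies in the stated range.

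**Reduction to one curve.** Put $A=\Lambda_\sigma/f_\tau$, $B=\Lambda_{\sigma'}/f_\tau$, and $\mathcal K_k=(g^k,A)\cap(g^k,B)$.

A local section $h$ of $\mathcal K_m$ satisfies $h\equiv\alpha A\equiv\beta B \pmod{f_\tau}$ for some $\alpha,\beta$. The tuple equal to $\alpha A$ on $\sigma$, to $\beta B$ on $\sigma'$, and to $0$ elsewhere is a local spline. Its image in $\mathcal T$ is $h$ in the $\tau$-coordinate and $0$ in the others. So $\mathcal T$ contains, with finite colength, the direct sum over $\tau$ of the sheaves $\mathcal K_m/(g^m)$. By (F2), it suffices to show that each of these, twisted by $d$, has $H^1=0$.

Since $g$ is coprime to $AB$, we have $\mathcal K_m\cap(g^{m-k})=g^{m-k}\mathcal K_k$. Hence $\mathcal K_m/(g^m)$ has a filtration with quotients $\mathcal A_k(-(m-k)\nu)$ for $1\le k\le m$, where $\mathcal A_k$ is the image of $\mathcal K_k$ in $\mathcal O_X$.

Let $M$ be the product of the $f_{\tau'}$ over the interior edges $\tau'\neq\tau$ in $\sigma\cup\sigma'$. It has degree $D_\tau-m\nu$, and $M\mathcal O_X\subset\mathcal A_k$. Let $s_k$ be the colength of this inclusion. After twisting by $d$, the $k$th quotient is a rank one torsion-free sheaf of degree $\nu(d-D_\tau+k\nu)+s_k$ on the integral curve $X$. By duality, its $H^1$ vanishes if this degree exceeds $\deg\omega_X=\nu(\nu-3)$, that is, if
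$$\nu(d-D_\tau+3)+\nu^2(k-1)+s_k>0. \tag{6}$$

**The contribution of an endpoint to $s_k$.** At $p$, write $f_i=f_{\tau_i}$ and $M=f_1f_2M'$. Then $A\mid f_1M'$ and $B\mid f_2M'$. Put $R=\mathcal O_p/(f_1,f_2)$. Let $N_k$ be the kernel of multiplication by $f_2$ on the Artinian ring $\mathcal O_p/(g^k,f_1)$. It has the same length as the cokernel $R/g^kR$.

If $\beta$ represents an element of $N_k$, then $\beta f_2M'\in\mathcal K_{k,p}$. Multiplication by $f_2M'$ embeds $\mathcal O_p/(g,f_1)$ in $\mathcal O_p/(g,M)$. So $p$ contributes to $s_k$ at least the length of the image of $N_k$ in $\mathcal O_p/(g,f_1)$. The kernel of $N_k\to\mathcal O_p/(g,f_1)$ is isomorphic to $N_{k-1}$, through multiplication by $g$. The contribution is therefore at least
$$\delta_k=\operatorname{length}(g^{k-1}R/g^kR).$$

Let $o\le\nu$ be the order of $g$ at $p$. The ring $R$ maps onto $\mathcal O_p/\mathfrak m_p^m$. So $g^{k-1}R/g^kR$ maps onto $\mathcal O_p/(g,\mathfrak m_p^{m-o(k-1)})$ whenever the exponent is positive. Thus $\delta_k\ge m-\nu(k-1)$, and
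$$\nu^2(k-1)+s_k\ge\epsilon m+\nu(\nu-\epsilon)(k-1).$$
The right side is at least $\epsilon m$ if $\epsilon\le\nu$. It is at least $m+1$ if $\nu=1$ and $\epsilon=2$. In both cases (6) holds for $d\ge D_\tau-\gamma_\tau-2$.

**The transversal case.** Assume (T), $\nu=1$ and $\epsilon=2$. If $X_{\tau_1}=X_{\tau_2}$, then $\delta_k=m$. Otherwise there are local coordinates with $R=\mathbb C[x,y]/(x^m,y^m)$ and $g=x+y$. By the Clebsch–Gordan rule, $x+y$ acts on $R$ with Jordan blocks of sizes $1,3,\dots,2m-1$. So $\delta_k=m-\lfloor k/2\rfloor$. In either case $k-1+s_k\ge2m-1$, which gives the refinement.

Meshes of convex polygons satisfy (T) and (D), and they have $D_\tau\le(2F-3+\epsilon_\tau)m$. The last assertion follows. ∎

## 5. Proof of Theorem 3

The cycles of $G_p$ are edge-disjoint. Taking signed sums around them identifies the cokernel of the difference map $\mathcal O_p^{\text{nodes}}\to\mathcal O_p^{\text{edges}}$ with $\mathcal O_p^{\text{cycles}}$. Each edge maps to $0$ or to $\pm$ a basis vector. Hence
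$$\mathcal N_p\cong\bigoplus_\Gamma\mathcal O_p/(f_\tau:\tau\in\Gamma).$$
By (3), it remains to compute the lengths of these summands. By (D), each cycle involves at least two curves.

In suitable formal coordinates, a finite set $T$ of smooth germs consists of curves $y=\varphi(x)$ with $\varphi\in x\mathbb C[[x]]$. We identify each germ with its series. Intersection multiplicities are the orders of the differences $\varphi-\varphi'$. We must show that for $|T|\ge2$ the ideal
$$I_T=\bigl((y-\varphi)^m:\varphi\in T\bigr)\subset\mathbb C[[x,y]]$$
has colength $\mu(T)$.

We use a form of Hermite interpolation that is classical in the case of straight edges (see [GS]).

**Lemma 8.** *Let $c_1,\dots,c_t\in\mathbb C$ be distinct, let $0\le h_s\le N+1$, and put $h=\sum h_s$. Let $W_s$ be the span of the $(y-c_s)^j$ with $N-h_s<j\le N$. If $h\le N+1$, then*
$$\mathbb C[y]_{\le N}=W_1\oplus\dots\oplus W_t\oplus\mathbb C[y]_{\le N-h}.$$
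*If $h\ge N+1$, the $W_s$ span $\mathbb C[y]_{\le N}$.*

*Proof.* Differentiating $N+1-h$ times reduces the first claim to the case $h=N+1$. Decreasing the $h_s$ does the same for the second.

So let $h=N+1$, and let $\xi$ be a linear functional on $\mathbb C[y]_{\le N}$ that kills all $W_s$. The polynomial $c\mapsto\xi((y-c)^N)$ has degree $\le N$ and vanishes to order $h_s$ at each $c_s$. It is therefore zero, and so $\xi=0$. Thus the $W_s$ span, and the sum is direct by dimension. ∎

Give $x$ weight $1$ and $y$ weight $b$, and let $\operatorname{in}_bI$ be the ideal of lowest-weight forms of elements of $I$. Call $E\subset\mathbb N^2$ *$b$-stable* if $(i,j)\in E$ and $i\ge b$ imply $(i-b,j+1)\in E$. Let $a(T)$ be the least intersection multiplicity in $T$, with $a(T)=\infty$ if $|T|=1$.

**Proposition 9.** *The set $E(T)$ is the exponent set of a monomial ideal. For every integer $1\le b<a(T)$ and every $\varphi\in T$:*

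1. *$E(T)$ is $b$-stable;*
2. *in the coordinates $(x,y-\varphi)$, the ideal $\operatorname{in}_bI_T$ is the monomial ideal with exponent set $E(T)$.*

*If $|T|\ge2$, then $I_T$ has colength $\mu(T)$.*

*Proof.* We use induction on $|T|$; the case $|T|=1$ is clear. Let $|T|\ge2$, $a=a(T)$ and $E=E(T)$. Change coordinates so that the given $\varphi$ is $0$. Then the members of the class $T_s$ are congruent to $c_sx^a$ modulo $x^{a+1}$, where the $c_s$ are distinct.

*Step 1: the weight $a$.* Since $a<a(T_s)$, the induction hypothesis applies to $T_s$ with $b=a$. For $\psi\in T_s$, the substitution $y\mapsto y-\psi$ preserves the weight filtration and induces $y\mapsto y-c_sx^a$ on initial forms. So $\operatorname{in}_aI_{T_s}$ is spanned by the $x^i(y-c_sx^a)^j$ with $(i,j)\in E(T_s)$.

Setting $x=1$ identifies the forms of weight $e$ with $\mathbb C[y]_{\le N}$, where $N=\lfloor e/a\rfloor$. By $a$-stability, $(\operatorname{in}_aI_{T_s})_e$ becomes the space $W_s$ of Lemma 8, with $h_s=|E(T_s)\cap L_e|$.

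Put $J=\sum_s\operatorname{in}_aI_{T_s}$. By Lemma 8, either $J_e$ is the direct sum of the $W_s$, or it is *full*, meaning that it contains all forms of weight $e$. The lemma also shows that the $y$-degrees of the nonzero elements of $J_e$ are the $\min\{h,N+1\}$ largest possible ones.

Thus $E$ is the exponent set of the lexicographic leading ideal of $J$, with $y>x$. It contains $(0,m)$, and it is $a$-stable by construction. If $J_e$ is full, then $(e+1,0)\in E$, so $J_{e+1}$ is also full.

*Step 2: $\operatorname{in}_aI_T=J$.* Clearly $J\subset\operatorname{in}_aI_T$. Write a nonzero $q\in I_T$ as $\sum q_s$ with $q_s\in I_{T_s}$, and let $e$ be the least weight occurring in the $q_s$.

If $J_e$ is not full, the weight $e$ parts of the $q_s$ cannot cancel, so $\operatorname{in}_aq\in J_e$. If $J_e$ is full, then $J$ is full in all weights $\ge e$, and again $\operatorname{in}_aq\in J$.

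The ideal $I_T$ has finite colength, since it has two coprime generators. It follows that the monomials outside $E$ form a basis of $\mathbb C[[x,y]]/I_T$, which proves the colength formula. It also follows that a monomial of weight $e$ is congruent to a combination of basis monomials of weight $\ge e$.

*Step 3: the weights $b<a$.* Let $(i,j)\in E$. By Step 2, $I_T$ contains an element
$$x^iy^j-\sum c_{i'j'}x^{i'}y^{j'},$$
where the sum is over $(i',j')\notin E$ with $i'+aj'\ge i+aj$.

Suppose that $j'\ge j$ for such a pair. Then $(i'+a(j'-j),j)\in E$, and $a$-stability gives $(i',j')\in E$, a contradiction. So $j'<j$, and therefore $i'+bj'>i+bj$. Thus $x^iy^j\in\operatorname{in}_bI_T$. Since $\operatorname{in}_bI_T$ has the same colength $\mu(T)$ as $I_T$, statement 2 follows.

For statement 1, let $(i,j)\in E$ with $i\ge b$. If $i\ge a$, then $(i-a,j+1)\in E$, and so $(i-b,j+1)\in E$. If $i<a$, then $j\ge m$, because $I_T\subset(x^a,y)^m$. Since $(0,m)\in E$, we again get $(i-b,j+1)\in E$. ∎

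This proves Theorem 3.

**Remark.** If cycles share edges, contact orders no longer determine $\operatorname{length}\mathcal N_p$. Take $r=1$, and let $G_p$ consist of three paths of length two between two nodes, labelled by six distinct lines $\ell_k,\ell_k'$ through $p$. Then
$$\operatorname{length}\mathcal N_p=12-\operatorname{colength}\bigcap_{k=1}^3(\ell_k^2,\ell_k'^2).$$
This equals $6$ for general lines, and $7$ for the pairs $x\pm c_ky$.

## 6. Proof of Theorem 4

Put $k=F-3$. Let $\ell$ be the $x$-axis, $P=(3,0)$ and $Q=(-3,0)$.

A *$P$-chain* is a sequence of convex quadrilaterals, each having two opposite sides (*rungs*) on rays from $P$, in which consecutive quadrilaterals share a rung. Two segments on distinct, non-opposite open rays from $P$ always span a convex quadrilateral. So a polygonal path that turns strictly monotonically about $P$ can be thickened to a $P$-chain, by placing a short rung at each corner.

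**A figure eight.** The path
$$(-1,0),\ (-1,2),\ (1,4),\ (5,1),\ (1,-4),\ (1,0)$$
turns strictly clockwise about $P$. Its mirror image in the $y$-axis turns strictly counterclockwise about $Q$. The two paths meet only at $(\pm1,0)$ and $(0,3)$. Near $(0,3)$, the first runs along a line through $Q$, and the second along a line through $P$.

Thicken the paths to a $P$-chain and a $Q$-chain. For both, use the same short rungs $\tau,\tau'\subset\ell$ at $(-1,0)$ and $(1,0)$. At $(0,3)$, let the chains share one small quadrilateral bounded by two rays from $P$ and two rays from $Q$.

Let $\sigma_P,\sigma_P'$ be the end faces of the $P$-chain at $\tau,\tau'$, and define $\sigma_Q,\sigma'_Q$ in the same way. Then $\tau$ separates $\sigma_P$ from $\sigma_Q$, and $\tau'$ separates $\sigma_P'$ from $\sigma_Q'$.

**Splitting the chains.** In each end face, divide the rung opposite $\tau$ or $\tau'$ into $k$ consecutive segments. Replace the shared quadrilateral by a $k\times k$ array of disjoint quadrilaterals. These are cut out by $k$ thin sectors at $P$ and $k$ thin sectors at $Q$, with the outer sectors abutting the old sides. Replace every remaining rung other than $\tau,\tau'$ by $k$ disjoint subsegments.

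Join the pieces in order of distance from $P$, respectively $Q$. We get $k$ parallel $P$-chains from $\sigma_P$ to $\sigma_P'$, and $k$ parallel $Q$-chains from $\sigma_Q$ to $\sigma_Q'$. Each $P$-chain shares one quadrilateral with each $Q$-chain.

**Perturbing.** Choose points $P_1<\dots<P_k$ on $\ell$, close to $P$. Number the $P$-chains by increasing distance from $P$. Move the rungs of the $i$th chain slightly, onto rays from $P_i$, keeping the $k$ rungs on each end face connected. Make the mirror-image change for the $Q$-chains, with points $Q_1,\dots,Q_k$.

Because the $P_i$ increase, the four end faces become strictly convex polygons with $k+3=F$ sides. For a small perturbation, the quadrilaterals remain convex and no overlaps arise. Finally, triangulate the rest of a large square without subdividing any edge. This is the mesh $\Delta$.

**Genericity.** Conditions (T) and (D) hold because the faces are convex polygons. A point lies on at most two edge lines of a convex polygon, so each $G_p$ has maximum degree two.

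If a cycle of $G_p$ passes through a triangle, then $p$ is a vertex of that triangle, and the cycle is the one around $p$. A cycle avoiding the triangles must cross both rungs of a quadrilateral of some chain. Then, say, $p=P_i$, and the cycle contains the $i$th chain and the edge $\tau$. It must leave $\sigma_Q$ through a rung other than $\tau$. But the lines of these rungs meet $\ell$ at the points $Q_j\ne P_i$, a contradiction. So (A) holds.

**Failure of the formula.** For a spline $u$, put
$$\pi(u)=(u_{\sigma_P}-u_{\sigma'_P})|_\ell=(u_{\sigma_Q}-u_{\sigma_Q'})|_\ell .$$
The two expressions agree because $\tau,\tau'\subset\ell$.

Summing differences along the $i$th $P$-chain shows that $\pi(u)$ vanishes to order at least $m$ at $P_i$. The same holds at each $Q_j$. Hence $\pi(u)=0$ whenever $\deg u<2km$.

On the other hand, $\pi$ is a nonzero module homomorphism. Indeed, let $M$ be the product of the $f_{\tau''}$ over the edges $\tau''\ne\tau$ of $\sigma_P\cup\sigma_Q$. The spline equal to $M$ on these two faces and to $0$ elsewhere has image $M|_\ell\neq0$. So the module $\bigoplus_dH^0(\mathcal C(d))$ is not generated in degrees $\le2km-1$.

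By the Castelnuovo–Mumford theorem [Mu, Lecture 14], this module is generated in degrees $\le q$ if $H^1(\mathcal C(q-1))=H^2(\mathcal C(q-2))=0$. Take $q=2km-1$. Since $F\ge7$, we have $2km-3\ge Fm-2$, so (5) gives $H^2(\mathcal C(d))=0$ for all $d\ge2km-3$. Therefore $H^1(\mathcal C(2km-2))\ne0$. Since $2k=2F-6$, the theorem follows from (2). ∎
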